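\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{\it Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\def\pp{{\bf P}}
\def\ee{{\bf E}}
\def\dd{\,{\rm d}}
\def\NR{\mathbb{R}}
\def\CC{{\cal C}}
\def\DD{{\mathscr D}}
\def\qed{\hfill\rule{6pt}{6pt}\medskip}
\begin{document}
\title{Every Cole-Hopf solution solves the conservative KPZ equation,
with an exact almost sure error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Assing defined the non-linearity of the conservative KPZ equation as a limit of mollified squares along a subsequence, and verified the resulting equation for the stationary Cole-Hopf solution. He conjectured that no subsequence is needed and left other initial conditions open. Both questions are settled here. On a single event of probability one, the full limit exists and the equation holds for all non-explosive initial measures on the line and all mollifiers. Up to $O(N^{-1+\delta})$, the error at mollification scale $1/N$ is the same for all solutions. It is asymptotically $N^{-1/2}$ times an independent white noise, and it obeys a law of the iterated logarithm with an explicit constant.
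\end{abstract}

\noindent{\large KEY WORDS}\hspace{0.4cm}
KPZ equation, stochastic Burgers equation, Cole-Hopf solution, Zvonkin transform, law of the iterated logarithm

\vspace{10pt}
\noindent{\it Mathematics Subject Classification}: Primary 60H15; Secondary 60F15

\section{Motivation and Summary}
Let $\gamma\not=0$ and let $\xi=\partial_t\partial_uB$ be the space-time white noise of a Brownian sheet $B$. The conservative KPZ equation reads
\begin{equation}\label{star}
\partial_tY\,=\,\partial_u^2Y+\gamma\,\partial_u(Y^2)+\sqrt2\,\partial_u\xi .
\end{equation}
Its physical solution is the spatial derivative of the Cole-Hopf solution of the KPZ equation \cite{BG1997}. This is only a distribution, so the square needs a definition. Assing \cite{A2013} takes a mollifier $J$, writes $J_N(u)=NJ(Nu)$, and sets
\begin{equation}\label{def}
\langle\partial_u(Y^2),\phi\rangle\,=\,-\lim_{k\to\infty}\iint\partial_u\phi(t,u)\,(Y_t\star J_{N_k})^2(u)\dd u\dd t
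\end{equation}
whenever the limit exists for all test functions $\phi$. His Theorem 2.7 says that, for even $J$ and a suitable subsequence $(N_k)$, the solution started from white noise almost surely satisfies (\ref{star}) in this sense. He conjectures that $N_k=k$ works, and he poses the case of other initial conditions as an open problem.

The stationary case has since been understood through energy solutions \cite{GJ2014,GJ2013,GP2018}. In particular, the moment bounds of Gubinelli and Perkowski \cite{GP2018} and the Borel-Cantelli lemma already give $N_k=k$ for the stationary solution. Energy solutions have been extended to certain non-stationary initial data in \cite{GP2017b,Y2020}. The pathwise theories \cite{H2013,H2014,GP2017a,PR2019} treat H\"older initial heights, but they define the product through an enhancement of the noise and approximate by mollifying the noise. For that approximation, on the circle, Gerencs\'er, Hsu and Steele \cite{GHS2026} recently found the sharp rate $1/2$ in probability. Their limiting error is driven by an independent white noise, a phenomenon which also occurs in \cite{H2024}.

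This paper treats the limit (\ref{def}) itself, on the whole line and for every Cole-Hopf solution $h$. Put $Y=\partial_uh$ and
\begin{equation}\label{error}
E_N(h)\,=\,(Y\star J_N)^2-N\|J\|_2^2-\gamma^{-1}\big(\partial_th-\partial_u^2h-\sqrt2\,\xi\big).
\end{equation}
Theorem \ref{main} gives one event of probability one on which $E_N(h)\to0$ and
\begin{equation}\label{lil}
\limsup_{N\to\infty}\frac{\pm\sqrt N\,\langle E_N(h),\phi\rangle}{\sqrt{2\log\log N}}=c_J\|\phi\|_2,
\qquad c_J^2=\frac1\pi\int_\NR\frac{(1-|\hat J(k)|^2)^2}{k^2}\dd k,
\end{equation}
for all starting times, all non-explosive initial measures, all mollifiers and all test functions. Here $\hat J(k)=\int e^{-iku}J(u)\dd u$. Narrow wedges are included. So are initial conditions which depend on the future of the noise, because the event does not depend on the solution.

The proof has two parts. For the stationary solution, $E_N$ is compared with the corresponding error of the Ornstein-Uhlenbeck process. This uses the It\^o trick of \cite{GJ2013,GP2018}. Then it is shown that two solutions control all the others. If the difference of two suitable solutions is used as a new space coordinate, in the spirit of Zvonkin's transform \cite{Z1974}, then every solution is described by a classical parabolic equation. Comparison with the stationary solution was used for other purposes in \cite{QR2011,Y2020}. On the circle, the difference of two solutions with H\"older data was shown to have regularity almost $3/2$ in \cite[Cor.~1.13]{H2013}.

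\section{Notation and Results}
Fix $\gamma\not=0$ and a white noise $\xi$ on $\NR^2$. Write $H=\partial_t-\partial_u^2$. A prime denotes $\partial_u$, and $\star$ is convolution in space. A {\it mollifier} is any $J\in\DD(\NR)$ with $\int J=1$. It is {\it centred} if $\int uJ(u)\dd u=0$. One even mollifier $\bar J\ge0$ is fixed throughout. The parameter $N\ge1$ is real.

Let $\CC^\alpha$ be the local H\"older-Besov space for the parabolic scaling, and put $\CC^{\alpha-}=\bigcap_{\alpha'<\alpha}\CC^{\alpha'}$. For $0<\sigma<2$ the seminorms of $\CC^{-\sigma}$ are
$$\|T\|_{-\sigma}=\sup\lambda^\sigma|\langle T,\phi^\lambda\rangle|,\qquad
\phi^\lambda(t,u)=\lambda^{-3}\phi\Big(\frac{t-t_0}{\lambda^2},\frac{u-u_0}{\lambda}\Big).$$
The supremum runs over $\lambda\le1$, over $\phi$ supported in $[-1,1]^2$ with $\|\phi\|_{C^2}\le1$, and over $(t_0,u_0)$ such that $\phi^\lambda$ is supported in a given compact set. Two standard facts are used freely, see \cite{H2014}. The product is continuous from $\CC^\alpha\times\CC^{-\sigma}$ to $\CC^{-\sigma}$ if $\alpha>\sigma$. And $Hv\in\CC^{\alpha-2}$ implies $v\in\CC^\alpha$ for non-integer $\alpha$.

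The symbol $O(N^{a+})$ stands for a bound $C_\delta N^{a+\delta}$ valid for all $\delta>0$ and $N\ge1$, locally uniformly in space-time and uniformly for $J$ in bounded subsets of $\DD(\NR)$. The constant may depend on the sample point and on the solution.

Let $Z(t,u|s,y)$ be the Green's function of the It\^o equation $HZ=\sqrt2\gamma Z\xi$. Let ${\mathscr M}$ be the set of non-zero positive Borel measures $\mu$ on $\NR$ with $\int e^{-ay^2}\mu(\dd y)<\infty$ for all $a>0$. Put
$$Z^{s,\mu}(t,u)=\int Z(t,u|s,y)\,\mu(\dd y),\qquad t>s.$$
The following results are quoted after a rescaling of the parameters.

\begin{theo}\label{known}
Almost surely:
\begin{itemize}
\item[(i)] {\rm\cite[Th.~2.2 \& 2.6]{AJRS}} The Green's function is continuous and positive on $\{s<t\}$. For all $s\in\NR$ and $\mu\in{\mathscr M}$, the function $Z^{s,\mu}$ is positive and belongs to $\CC^{1/2-}$. For $r>s$, the measure $\nu=Z^{s,\mu}(r,y)\dd y$ is in ${\mathscr M}$, and $Z^{s,\mu}=Z^{r,\nu}$ after time $r$.
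\item[(ii)] {\rm\cite[Th.~1.3 \& 1.4]{LW2020}} The quotient
$$\frac{\det[Z(t,u_i|0,y_j)]_{i,j=1,2}}{(u_2-u_1)(y_2-y_1)}$$
extends to a continuous and strictly positive function on $(0,\infty)\times\NR^4$.
\end{itemize}
\end{theo}

\begin{defi}\rm
A {\it Cole-Hopf solution} is a function $h=\gamma^{-1}\log Z^{s,\mu}+\gamma^3t/12$ on $(s,\infty)\times\NR$, where $s\in\NR$ and $\mu\in{\mathscr M}$. For such $h$, put $Y=h'$ and ${\mathfrak N}(h)=\gamma^{-1}(Hh-\sqrt2\,\xi)$, and define $E_N(h)$ by (\ref{error}).
\end{defi}
The drift $\gamma^3t/12$ is the one found in \cite{FQ2015,GP2018}. It does not affect $Y$.

The next three results are proved in Section 3. The first concerns the stationary Ornstein-Uhlenbeck process, which solves $HX=\sqrt2\,\partial_u\xi$ and is given by
$$X_t=\sqrt2\int_{-\infty}^t\partial_uP_{t-s}\,\xi(\dd s),\qquad P_t=e^{t\partial_u^2}.$$

\begin{lemma}\label{gauss}
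There is a random distribution $X^{\diamond2}$ such that
$$E_N^X=(X\star J_N)^2-N\|J\|_2^2-X^{\diamond2}$$
has the following properties.
\begin{itemize}
\item[(i)] Almost surely, $\|E_N^X\|_{-\sigma}=O(N^{1-\sigma+})$ for all mollifiers and all $\sigma\in(1,3/2)$.
\item[(ii)] Almost surely, (\ref{lil}) holds with $E_N^X$ in place of $E_N(h)$, for all mollifiers and all $\phi\in\DD(\NR^2)$.
\item[(iii)] The finite-dimensional distributions of $(\xi,\sqrt NE_N^X)$ converge to those of $(\xi,c_J\tilde\xi)$, where $\tilde\xi$ is a white noise independent of $\xi$.
\end{itemize}
\end{lemma}

Let $b$ be an auxiliary two-sided Brownian motion, independent of $\xi$. For a smooth $f>0$ with $f'\in\DD(\NR)$, let $Z^f$ and $h^f$ be the solutions with $s=0$ and $\mu=fe^{\gamma b}\dd y$. Take $f_0\equiv1$, fix a non-decreasing and non-constant $f_1$, and write $Z^i,h^i,Y^i$ for the objects belonging to $f_i$. Thus $Y^0$ is the stationary solution of \cite{A2013}.

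\begin{prop}\label{stat}
For each such $f$, almost surely, $h=h^f$ satisfies
\begin{equation}\label{P}
\|E_N(h)-E_N^X\|_{-\sigma}=O(N^{1/2-\sigma+})\quad\mbox{for all mollifiers and all $\sigma\in(1/2,3/2)$.}
\end{equation}
\end{prop}

\begin{prop}\label{two}
Put $\Psi=h^1-h^0$. Almost surely, $\Psi\in\CC^{3/2-}$, the derivative $\Psi'$ has no zeros, and every Cole-Hopf solution with $s=0$ has the form
$$h=h^0+\Gamma(t,\Psi).$$
Here $\Gamma(t,\theta)$ is of class $\CC^{5/2-}$ on the open set $\{(t,\Psi(t,u)):t>0,u\in\NR\}$. At the point $(t,\Psi(t,u))$ it satisfies
\begin{equation}\label{Gamma}
\Gamma_t=\Psi'(t,u)^2\big[\Gamma_{\theta\theta}+\gamma\,\Gamma_\theta(\Gamma_\theta-1)\big].
\end{equation}
\end{prop}

\begin{rem}\rm\label{centre}
It suffices to prove Lemma \ref{gauss}(i) and (\ref{P}) for centred mollifiers. Indeed, both have the form $\|T_N-T\|_{-\sigma}=O(N^{a-\sigma+})$ for $a<\sigma<3/2$, where $a\ge1/2$ and $T_N$ is a continuous function. Taking $N=1$ shows $T\in\CC^{-a-}$. Every mollifier is a translate of a centred one, and translating $J$ by $c$ translates $T_N$ by $c/N$. Finally, translating $T$ by $c/N$ changes it by $O(N^{a-\sigma+})$ in $\CC^{-\sigma}$, because $\sigma-a<1$.
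\end{rem}

These results are now combined. The following argument is deterministic and shows that (\ref{P}) passes from $h^0$ and $h^1$ to every Cole-Hopf solution $h$ with $s=0$.

Let $J$ be centred, and abbreviate $g\star J_N$ by $g_N$. Put $\Theta=\Gamma_\theta(t,\Psi)$. Then $\Theta\in\CC^{3/2-}$ and $Y=Y^0+\Theta\Psi'$. The chain rule and (\ref{Gamma}) give
\begin{equation}\label{chain}
H(h-h^0)=\Theta\,H\Psi+\Gamma_t-\Gamma_{\theta\theta}\Psi'^2
=\Theta\,H\Psi+\gamma(\Theta^2-\Theta)\Psi'^2 .
\end{equation}
To justify the first equality, mollify $\Psi$ in space-time. Then $\Theta$ is approximated in $\CC^{3/2-}$ and $H\Psi$ in $\CC^{-1/2-}$, so their product passes to the limit. Expanding the squares in (\ref{error}) and using (\ref{chain}) yields
\begin{equation}\label{transfer}
E_N(h)-E_N(h^0)=\Theta\,\big[E_N(h^1)-E_N(h^0)\big]+R_N,
\end{equation}
where
$$R_N=2Y^0_N\big[(\Theta\Psi')_N-\Theta\Psi'_N\big]+\big[(\Theta\Psi')_N^2-(\Theta\Psi')^2\big]-\Theta\big[(\Psi'_N)^2-\Psi'^2\big].$$

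The first bracket in $R_N$ equals
$$\int J_N(y)\,[\Theta(u-y)-\Theta(u)]\,\Psi'(u-y)\dd y.$$
For every $\alpha<3/2$, the factor multiplying $J_N(y)$ is $-y\,\Theta'(u)\Psi'(u)+O(|y|^\alpha)$. As $J$ is centred, the bracket is $O(N^{-3/2+})$. Also $Y^0_N=O(N^{1/2+})$ by Theorem \ref{known}(i). So the first term of $R_N$ is $O(N^{-1+})$.

The other two brackets have the form
$$g_N^2-g^2=(g_N-g)^2+2g(g_N-g),\qquad g\in\CC^{1/2-}.$$
The square is $O(N^{-1+})$. For $0<\alpha'<\alpha<1/2$, the norm of $g_N-g$ in the spatial space $C^{-\alpha'}$ is $O(N^{-\alpha-\alpha'})$, locally uniformly in time, and multiplication by $g\in C^\alpha$ is bounded on that space. Letting $\alpha',\alpha\uparrow1/2$ gives $\|R_N\|_{-1/2}=O(N^{-1+})$.

Multiplication by $\Theta$ is bounded on $\CC^{-\sigma}$ for $\sigma<3/2$. Hence (\ref{transfer}), Proposition \ref{stat} and Remark \ref{centre} prove (\ref{P}) for $h$.

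By stationarity of $(\xi,X)$, the same conclusion holds almost surely for all rational starting times. The last statement of Theorem \ref{known}(i) extends it to all starting times. Now (\ref{P}) implies $\langle E_N(h)-E_N^X,\phi\rangle=O(N^{-1+})$, so Lemma \ref{gauss} gives the main result.

\begin{theo}\label{main}
There is an event of probability one on which the following statements hold for every Cole-Hopf solution $h$ and every mollifier $J$.
\begin{itemize}
\item[(i)] For $1<\sigma<3/2$,
$$\big\|(Y\star J_N)^2-N\|J\|_2^2-{\mathfrak N}(h)\big\|_{-\sigma}=O(N^{1-\sigma+}).$$
In particular, the limit (\ref{def}) exists for $N_k=k$ and all $\phi\in\DD((s,\infty)\times\NR)$, it does not depend on $J$, and $Y$ solves (\ref{star}) in $\DD'((s,\infty)\times\NR)$.
\item[(ii)] The estimate (\ref{P}) holds. Thus $\langle E_N(h),\phi\rangle=\langle E_N^X,\phi\rangle+O(N^{-1+})$.
\item[(iii)] The law of the iterated logarithm (\ref{lil}) holds for all $\phi\in\DD((s,\infty)\times\NR)$.
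\end{itemize}
Moreover, fix $s$ and $J$, and let $\mu$ be any random element of ${\mathscr M}$. Then the finite-dimensional distributions of $(\xi,\sqrt NE_N(h))$ converge to those of $(\xi,c_J\tilde\xi)$, where $\tilde\xi$ is a white noise independent of $\xi$.
\end{theo}

\begin{rem}\rm
\begin{itemize}
\item[(i)] Part (i) proves the conjecture in \cite[Rem.~2.8(i)]{A2013} and solves the open problem at the end of \cite[Sect.~1]{A2013}.
\item[(ii)] The class of initial conditions is optimal for global solutions, since every non-zero positive measure outside ${\mathscr M}$ leads to explosion in finite time \cite[Th.~2.6]{AJRS}. The rate is exact, since $c_J>0$ for every mollifier. The error in (\ref{def}) is obtained by applying (\ref{lil}) to $\partial_u\phi$.
\item[(iii)] The null set may depend on $\gamma$. As in \cite{A2013}, test functions vanish near the initial time, and uniqueness for (\ref{star}) is not asserted.
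\end{itemize}
\end{rem}

\section{Proofs}
Some notation is needed first. For a symmetric $K\in\DD(\NR^2)$ and distributions $S,T$ on $\NR$, put
$$Q_N^K(S,T)(u)=\big\langle S\otimes T,\,N^2K(N(u-\cdot),N(u-\cdot))\big\rangle,\qquad Q_N^K(S)=Q_N^K(S,S).$$
Thus $Q_N^{J\otimes J}(Y)=(Y\star J_N)^2$. Let ${\mathscr K}$ be the space of symmetric $K\in\DD(\NR^2)$ with
$$\iint K=\iint(y+z)K(y,z)\dd y\dd z=0 .$$
The norm of $L^p(\pp)$ is written $\|\cdot\|_{L^p}$. Constants $C$ in moment bounds are deterministic. They may depend on $p$, $\gamma$, a small $\delta>0$, and on compact sets containing the supports of the kernels and test functions.

\medskip
\noindent{\bf Proof of Lemma \ref{gauss}.}
Call a symmetric function $m$ on $\NR^2$ {\it admissible} if $m(-k,-l)=\overline{m(k,l)}$, if $m$ is continuous at $(q,-q)$ for almost every $q$, and if
$$|m(k,l)|\le\|m\|\min(1,|k|+|l|)$$
for a finite constant $\|m\|$. Let $W_N(m,\phi)$ be the Wick square of $X$ with bilinear Fourier multiplier $m(k_1/N,k_2/N)$, tested against $\phi$. This is a double Wiener integral of $\xi$. In Fourier variables $\zeta_i=(\omega_i,k_i)$, the modulus of its kernel is a constant times
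$$\big|\hat\phi(\zeta_1+\zeta_2)\,m(k_1/N,k_2/N)\,\beta(\zeta_1)\beta(\zeta_2)\big|,\qquad\beta(\omega,k)=\frac{\sqrt2\,ik}{i\omega+k^2}.$$
With $\rho=k_1^2+k_2^2$, its variance is
$$\frac2{(2\pi)^3}\iiint|\hat\phi(\omega,k_1+k_2)|^2\,|m(k_1/N,k_2/N)|^2\frac{2\rho}{\omega^2+\rho^2}\dd\omega\dd k_1\dd k_2 .$$
Substitute $k_1=Nq$, keeping $k_1+k_2$ fixed. Since $N^2|m|^2/\rho\le\|m\|^2\min(2,q^{-2})$, dominated convergence gives
\begin{equation}\label{var}
N\ee W_N(m,\phi)^2\le C\|m\|^2\|\phi\|_2^2,\qquad N\ee W_N(m,\phi)^2\to c(m)^2\|\phi\|_2^2,
\end{equation}
where $c(m)^2=\pi^{-1}\int|m(q,-q)|^2q^{-2}\dd q$.

The part of the kernel where $|k_1|\wedge|k_2|\le1$ has Hilbert-Schmidt norm at most $C\|m\|\|\phi\|_2/N$, by the same formula. On the remaining part, $|m\beta\beta|\le C\|m\|/N$ because $|\beta|\le\sqrt2/|k|$. By Schur's test, that part has operator norm at most $C\|m\|\|\hat\phi\|_1/N$. Diagonalising the kernel, one obtains
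\begin{equation}\label{diag}
F_N\stackrel{\mbox{\tiny def}}{=}\sqrt N\,W_N(m,\phi)=\sum_ja_j(\eta_j^2-1),\qquad\max_j|a_j|\le C\|m\|\|\phi\|_{C^2}N^{-1/2},
\end{equation}
with independent standard normal variables $\eta_j$. Consequently, for some $c>0$,
\begin{equation}\label{mgf}
\log\ee e^{\theta F_N}=\frac{\theta^2}2\,\ee F_N^2\,\big(1+O(|\theta|N^{-1/2})\big),\qquad|\theta|\le cN^{1/2},
\end{equation}
uniformly for bounded $\|m\|$ and $\|\phi\|_{C^2}$.

\smallskip
{\it Part (i).} Put $T_N^K=Q_N^K(X)-N\int K(y,y)\dd y$. For $K\in{\mathscr K}$ one has $\langle T_N^K,\phi\rangle=W_N(\hat K,\phi)$, and $T_N^K$ has pointwise standard deviation at most $CN\|K\|_\infty$. Since $\|\phi^\lambda\|_2\le C\lambda^{-3/2}$, (\ref{var}) and hypercontractivity give hypothesis (\ref{hyp}) of Lemma \ref{app} in the Appendix with $a=1$. That lemma defines $X^{\diamond2}$ and, with Remark \ref{centre}, proves (i).

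\smallskip
{\it Part (ii).} For symmetric $K$, letting the scale of a reference mollifier tend to zero in $L^2(\pp)$ shows that
\begin{equation}\label{pathwise}
\big\langle T_N^K-\hat K(0)X^{\diamond2},\phi\big\rangle=W_N(m,\phi),\qquad m=\hat K-\hat K(0).
\end{equation}
The left-hand side is pathwise smooth in $N$, and it is a continuous bilinear function of $(K,\phi)$. For $K=J\otimes J$ it equals $\langle E_N^X,\phi\rangle$, and then $c(m)=c_J$.

For any admissible $m$ and any increasing geometric sequence $(N_j)$, Chernoff's bound with (\ref{mgf}) and the Borel-Cantelli lemma give
\begin{equation}\label{upper}
\limsup_j|F_{N_j}|/\sqrt{2\log j}\le c(m)\|\phi\|_2\quad\mbox{a.s.}
\end{equation}
Now take $m$ as in (\ref{pathwise}) and write $F(x)=F_{e^x}$. Then $\dd F/\!\dd x$ is again of the form (\ref{diag}), with the admissible multiplier $m/2-k\partial_km-l\partial_lm$. The norms of both multipliers are at most $C\|K\|_{C^1}$. Suppose $\|K\|_{C^1},\|\phi\|_{C^2}\le1$. Jensen's inequality and (\ref{mgf}) with $\theta=c\sqrt{\log(x+2)}$ give
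\begin{equation}\label{osc}
\pp\Big(\frac1\varepsilon\int_x^{x+\varepsilon}\Big|\frac{\dd F}{\dd x}\Big|>A\sqrt{\log(x+2)}\Big)\le2(x+2)^{C-cA}
\end{equation}
for $x\ge0$, $\varepsilon\le1$ and $A>0$. The same bound holds for $|F(x)|$. Apply (\ref{upper}) and (\ref{osc}) on the grid $x_j=j\varepsilon$, with $A$ large and fixed, and let $\varepsilon\downarrow0$. This proves the upper bound in (\ref{lil}) for fixed $J$ and $\phi$.

For the lower bound, let $\phi\not=0$ and let $L$ be large. Put $N_j=L^{2j}$, and let $m_L$ be $m$ restricted to $|k|,|l|\in[1/L,L)$. The variables $\sqrt{N_j}\,W_{N_j}(m_L,\phi)$ depend on disjoint sets of spatial frequencies of $\xi$, so they are independent. By (\ref{diag}) and the Berry-Esseen theorem, their distribution functions are within $O(L^{-j})$ of normal ones. Hence the probabilities that they exceed $(1-\varepsilon)c(m_L)\|\phi\|_2\sqrt{2\log j}$ are not summable, and this happens infinitely often. By (\ref{upper}) applied to $m-m_L$, the $\limsup$ in (\ref{lil}) is at least $(c(m_L)-c(m-m_L))\|\phi\|_2$. Let $L\to\infty$. The other sign is treated in the same way.

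Finally, (\ref{osc}) with $\varepsilon=1$ and its analogue for $|F(x)|$ show that
$$S(K,\phi)=\sup_{x\ge0}|F(x)|/\sqrt{\log(x+2)}$$
has expectation at most $C\|K\|_{C^1}\|\phi\|_{C^2}$. By Lemma \ref{app}(i), almost surely $S(K,\phi)\le C\|K\|_{C^6}\|\phi\|_{C^6}$ for all $K,\phi$, with a random constant depending on the supports. So both sides of (\ref{lil}) are continuous in $(J,\phi)$, and the identity extends from a countable dense set to all pairs.

\smallskip
{\it Part (iii).} For $g\in L^2(\NR^2)$, complete $(\eta_j)$ to an orthonormal basis of the first chaos and write $\xi(g)=\sum_jg_j\eta_j$. By (\ref{var}) and (\ref{diag}),
$$\log\ee e^{i(F_N+\xi(g))}=-\sum_j\Big[ia_j+\frac12\log(1-2ia_j)+\frac{g_j^2}{2(1-2ia_j)}\Big]\to-\frac{c_J^2\|\phi\|_2^2+\|g\|_2^2}2 .$$
Linearity in $\phi$ and $g$ finishes the proof.\qed

\noindent{\bf Proof of Proposition \ref{stat}.}
By the Cameron-Martin theorem, the pair $(b+\gamma^{-1}\log(f/f(0)),\xi)$ has a law equivalent to that of $(b,\xi)$. Moreover $X$ depends on $\xi$ only, and $E_N(h)$ does not change when a constant is added to $h$. So it suffices to treat $h^0$. Write $Y=Y^0$, and use the filtration generated by $b$ and the past of $\xi$.

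\smallskip
{\it Step 1: known facts.} Stationary energy solutions exist \cite{GJ2014}, \cite[Rem.~2.8]{GP2018}. By \cite[Th.~2.4 \& 2.10]{GP2018}, each of them is the Cole-Hopf solution built from its own noise and initial value. This gives the following. Each $Y_t$ is a white noise. The fields
$$q_M=(Y\star\bar J_M)^2-M\|\bar J\|_2^2$$
converge to ${\mathfrak N}(h^0)$ in probability when tested. For $G\in{\mathscr S}(\NR)$,
\begin{equation}\label{sbe}
Y_t(G)=Y_0(G)+\int_0^tY_s(G'')\dd s+{\cal A}_t(G)-\sqrt2\int_0^t\!\!\int G'(u)\,\xi(\dd s,\dd u),
\end{equation}
where ${\cal A}(G)$ has zero quadratic variation and is the limit of ${\cal A}^M_t(G)=-\gamma\int_0^t\!\int G'q_M$. The time-reversed process has a decomposition of the same kind, with the opposite sign of $\gamma$.

Let $I_n(\varphi)(Y_t)$ be the $n$-fold Wiener integral of $\varphi\in L^2(\NR^n)$ with respect to the white noise $Y_t$. The It\^o trick \cite[Sect.~3]{GP2018} gives, for deterministic $\varphi_t$ on a bounded time interval,
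\begin{equation}\label{trick}
\Big\|\int I_n(\varphi_t)(Y_t)\dd t\Big\|_{L^p}\le C_{n,p}\Big(\iint\frac{|\hat\varphi_t(k)|^2}{|k|^2}\dd k\dd t\Big)^{1/2}.
\end{equation}
Recall the reason. Let $\varphi_t=\Delta\psi_t$, where $\psi_t$ is piecewise constant in time and a finite sum of tensor products of Schwartz functions. In the sum of the forward and backward It\^o formulas for $I_n(\psi_t)(Y_t)$, only $2\int I_n(\Delta\psi_t)\dd t$ and two martingales survive. The Burkholder-Davis-Gundy inequality and hypercontractivity bound these martingales by the $L^2$-norm of $\nabla\psi$. The general case follows by density.

Let $\psi$ be supported in $I\times\NR$ for an interval $I$, and let $M'\ge M>0$. The multiplier of $q_M-q_{M'}$ is at most $C\min(1,(|k|+|l|)/M)$. So (\ref{trick}) and, respectively, the variance at a fixed time give
$$\|\langle q_M-q_{M'},\psi\rangle\|_{L^p}\le CM^{-1/2}\|\psi\|_2,\qquad\|\langle q_M,\psi\rangle\|_{L^p}\le C|I|^{1/2}M^{1/2}\|\psi\|_2 .$$
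Comparing with $M=|I|^{-1/2}$ yields
\begin{equation}\label{quarter}
\sup_M\|\langle q_M,\psi\rangle\|_{L^p}\le C|I|^{1/4}\|\psi\|_2 .
\end{equation}
In particular, as $L^p$-valued functions of time, the ${\cal A}^M(G)$ are uniformly $3/4$-H\"older and converge to ${\cal A}(G)$ in the $5/8$-H\"older norm. Also, $Y(G)$ is $1/2$-H\"older. All these norms are bounded by Schwartz seminorms of $G$.

\smallskip
{\it Step 2: the difference $U=Y-X$.} From now on $t$ lies in a compact subset of $(0,\infty)$. By (\ref{sbe}) and Duhamel's formula,
$$U_t(G)=U_0(P_tG)-\gamma\lim_{M\to\infty}\int_0^t\!\!\int(P_{t-s}G)'\,q_M(s,\cdot)\dd u\dd s .$$
One has $\|(P_\tau G)'\|_2\le C\min(\tau^{-3/4}\|G\|_1,\tau^{-1/2}\|G\|_2)$. By (\ref{quarter}), the range $t-s\in[\tau,2\tau]$ therefore contributes at most $C\min(\|G\|_1,\tau^{1/4}\|G\|_2)$ in $L^p$. The first term is at most $C\|G\|_1$. Summing over dyadic $\tau$ gives
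\begin{equation}\label{U}
\|U_t(G)\|_{L^p}\le CN^\delta\quad\mbox{if $|G|\le N$ and ${\rm diam\,supp}\,G\le C/N$.}
\end{equation}
For such $G$, the norms of $Y_t(G)$ and $X_t(G)$ are at most $CN^{1/2}$. Put
$$D_N^K=Q_N^K(Y)-Q_N^K(X)=Q_N^K(U,Y+X).$$
Expand $K$ in a Fourier series and multiply by cut-offs in each variable. This writes $K$ as an absolutely convergent sum of tensor products. Hence, for every symmetric $K$,
\begin{equation}\label{point}
\|D_N^K(t,u)\|_{L^p}\le CN^{1/2+\delta}\|K\|_{C^3}.
\end{equation}

\smallskip
{\it Step 3: a corrector.} Let $K\in{\mathscr K}$ with $\|K\|_{C^3}\le1$. Use the coordinates $x=(y+z)/2$ and $r=y-z$, so that $\Delta=2\partial_r^2+\frac12\partial_x^2$. The functions $\int K\dd x$ and $\int xK\dd x$ are even in $r$ and have integral zero. So they are the second derivatives of even functions $\ell_0,\ell_1\in\DD(\NR)$. Put
$$L=\tfrac12\big[\ell_0(r)\bar J(x)-\ell_1(r)\bar J'(x)\big].$$
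For each $r$, the zeroth and first moments in $x$ of $K-2\partial_r^2L$ vanish. Therefore
$$K=\Delta L+(\partial_y+\partial_z)^2\tilde L$$
with symmetric $L,\tilde L\in\DD(\NR^2)$ whose supports and $C^3$-norms are bounded in terms of the support of $K$.

For $\phi\in\DD((0,\infty)\times\NR)$ define
$$\Lambda_t(y,z)=\int\phi(t,u)\,L(N(u-y),N(u-z))\dd u .$$
It\^o's formula for $\langle Y_t\otimes Y_t,\Lambda_t\rangle$ reads
\begin{eqnarray}\label{ito}
0&=&\int\langle Y_t\otimes Y_t,(\partial_t+\Delta)\Lambda_t\rangle\dd t+{\mathfrak T}
+2\iint(\partial_y\partial_z\Lambda_t)(y,y)\dd y\dd t\nonumber\\
&&-\,2\sqrt2\iint Y_t(\partial_z\Lambda_t(\cdot,z))\,\xi(\dd t,\dd z),
\end{eqnarray}
where
$${\mathfrak T}=-2\gamma\lim_{M\to\infty}\int\langle Y_t\otimes q_M(t,\cdot),\partial_z\Lambda_t\rangle\dd t .$$
To justify this, apply the product rule to the semimartingales $(Y-{\cal A}+{\cal A}^M)(G_i)$, $i=1,2$. By Step 1 and Young's inequality for H\"older integrals, $\int({\cal A}^M-{\cal A})(G_1)\dd{\cal A}^M(G_2)$ tends to zero and $\int Y(G_1)\dd{\cal A}^M(G_2)$ converges in $L^p$. The bounds are uniform in $M$ and involve finitely many Schwartz seminorms. So one may sum over an expansion of $\Lambda$ into tensor products in $(t,y,z)$.

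Formula (\ref{ito}) also holds for $X$, without ${\mathfrak T}$. Subtracting the two formulas gives
\begin{equation}\label{decomp}
\langle D_N^K,\phi\rangle=N^{-2}\big[\langle D_N^{\tilde L},\phi''\rangle-\langle D_N^L,\partial_t\phi\rangle\big]+{\mathfrak M}-{\mathfrak T},
\end{equation}
where ${\mathfrak M}=2\sqrt2\iint U_t(\partial_z\Lambda_t(\cdot,z))\,\xi(\dd t,\dd z)$.

\smallskip
{\it Step 4: estimates.} By (\ref{U}),
$$\|U_t(\partial_z\Lambda_t(\cdot,z))\|_{L^p}\le CN^\delta\int_{|u-z|\le C/N}|\phi(t,u)|\dd u .$$
The inequalities of Burkholder-Davis-Gundy and Minkowski then give $\|{\mathfrak M}\|_{L^p}\le CN^{-1+\delta}\|\phi\|_2$.

By the product formula for Wiener integrals,
$$-2\gamma\langle Y_t\otimes q_M,\partial_z\Lambda_t\rangle=I_3(\varphi^M_{3,t})(Y_t)+I_1(\varphi^M_{1,t})(Y_t).$$
Before symmetrisation, $|\hat\varphi^M_{3,t}(k_1,k_2,k_3)|\le C|k_2+k_3|\,|\hat\Lambda_t(k_1,k_2+k_3)|$. Moreover,
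$$|\hat\Lambda_t(k,l)|=N^{-2}\,|\hat\phi(t,k+l)|\,|\hat L(k/N,l/N)|,$$
where $\phi$ is transformed in space only. Use $\int(q^2+(l-q)^2)^{-1}\dd q=\pi/|l|$ and $|\hat L(k,l)|\le C(1+|l|)^{-2}$. Then, uniformly in $M$,
$$\int_{\NR^3}\frac{|\hat\varphi^M_{3,t}(k)|^2}{|k|^2}\dd k\le C\iint|l|\,|\hat\Lambda_t(k,l)|^2\dd k\dd l\le CN^{-2}\|\phi(t,\cdot)\|_2^2 .$$
The first-chaos kernel is
$$\varphi_{1,t}^M(w)=-4\gamma\iint\partial_z\Lambda_t(y,z)\,\bar J_M(z-y)\bar J_M(z-w)\dd y\dd z .$$
As $\Lambda_t$ is symmetric, it converges in $L^2$ to $-2\gamma\frac{\dd}{\dd w}[\Lambda_t(w,w)]$. The function $w\mapsto\Lambda_t(w,w)$ has $L^2$-norm at most $CN^{-1}\|\phi(t,\cdot)\|_2$. So (\ref{trick}) yields $\|{\mathfrak T}\|_{L^p}\le CN^{-1}\|\phi\|_2$.

Insert these bounds and (\ref{point}) into (\ref{decomp}). For $\lambda\ge1/N$,
$$\|\langle D_N^K,\phi^\lambda\rangle\|_{L^p}\le CN^\delta\big(N^{-3/2}\lambda^{-2}+N^{-1}\lambda^{-3/2}\big)\le CN^{1/2+\delta}(N\lambda)^{-3/2}.$$
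Together with (\ref{point}) for $\lambda<1/N$, this is hypothesis (\ref{hyp}) of Lemma \ref{app} with $a=1/2$. Hence $(Y\star J_N)^2-(X\star J_N)^2$ converges in $\CC^{-\sigma}$ at the rate $O(N^{1/2-\sigma+})$, for all centred $J$. By Step 1 and Lemma \ref{gauss}(i), the limit is ${\mathfrak N}(h^0)-X^{\diamond2}$. Remark \ref{centre} completes the proof.\qed

\noindent{\bf Proof of Proposition \ref{two}.}
Let $f$ run through the countable family consisting of $f_0$, $f_1$ and the functions $1+\bar J_n(\cdot-y)$ with $n\in\mathbb{N}$ and $y\in\mathbb{Q}$. Each $Z^f$ is an adapted It\^o solution of the stochastic heat equation \cite[App.~A]{AJRS}.

\smallskip
{\it Step 1: regularity and monotonicity.} Taking $N=1$ in (\ref{P}) gives ${\mathfrak N}(h^f)-X^{\diamond2}\in\CC^{-1/2-}$. Hence
$$H(h^f-h^0)=\gamma\big[{\mathfrak N}(h^f)-{\mathfrak N}(h^0)\big]\in\CC^{-1/2-}.$$
So $h^f-h^0$ and $w^f=Z^f/Z^0$ belong to $\CC^{3/2-}$.

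Put $\Phi=Z^1/Z^0=e^{\gamma\Psi}$. For $u_1<u_2$, the expression $Z^0(t,u_1)Z^0(t,u_2)[\Phi(t,u_2)-\Phi(t,u_1)]$ equals
$$\iint_{y_1<y_2}\det[Z(t,u_i|0,y_j)]\,e^{\gamma b(y_1)+\gamma b(y_2)}\,[f_1(y_2)-f_1(y_1)]\dd y_1\dd y_2 .$$
Divide by $u_2-u_1$ and let $u_2\downarrow u_1$. Theorem \ref{known}(ii) and Fatou's lemma show that $\Phi'>0$ everywhere.

Thus $(t,u)\mapsto(t,\Phi(t,u))$ is a homeomorphism onto an open set ${\cal O}$. It is locally bi-Lipschitz for the parabolic metric, since $\Phi\in\CC^{3/2-}$. Therefore
$$a(t,\Phi(t,u))=\Phi'(t,u)^2$$
defines a positive function $a\in\CC^{1/2-}({\cal O})$. Put ${\cal L}=\partial_t-a\,\partial_\theta^2$ and define $g^f$ on ${\cal O}$ by $w^f=g^f(t,\Phi)$. The aim is to show ${\cal L}g^f=0$.

\smallskip
{\it Step 2: a chain rule.} Let ${\bf w}=(\Phi,w^f)$, let $F$ be smooth on $\NR\times\NR^2$, and put $V=Z^0F(t,{\bf w})$. The claim is that, for $t>0$ and when tested against functions in $\DD(\NR)$,
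\begin{equation}\label{V}
\dd V=V''\dd t+Z^0\big(F_t-D^2F[{\bf w}']\big)\dd t+\sqrt2\gamma\,V\,\xi(\dd t).
\end{equation}
Here $D^2F[\cdot]$ is the Hessian quadratic form in the last two variables.

The function $\tilde F(t,{\bf z})=z_0F(t,z_1/z_0,z_2/z_0)$ is homogeneous of degree one in ${\bf z}=(z_0,z_1,z_2)$, and
\begin{equation}\label{hess}
D^2\tilde F({\bf z})[{\bf y}]=z_0^{-1}D^2F\big[(y_1,y_2)-y_0(z_1,z_2)/z_0\big].
\end{equation}
Put ${\bf Z}=(Z^0,Z^1,Z^f)$, ${\bf Z}_N={\bf Z}\star\bar J_N$ and ${\bf w}_{(N)}=(Z^1_N,Z^f_N)/Z^0_N$. Apply It\^o's formula to $V_N=\tilde F(t,{\bf Z}_N(t,u))$. By (\ref{hess}), the drift is
$$V_N''+Z_N^0\big(F_t-D^2F[{\bf w}_{(N)}']\big)+\gamma^2\int\bar J_N(u-y)^2\,\frac{Z^0(y)^2}{Z^0_N(u)}\,D^2F\big[{\bf w}(y)-{\bf w}_{(N)}(u)\big]\dd y .$$
Since ${\bf w}'$ is continuous, ${\bf w}(y)-{\bf w}_{(N)}(u)=O(1/N)$ for $|u-y|\le C/N$. So the last integral is $O(1/N)$. Next,
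$${\bf w}_{(N)}'(u)=\frac1{Z_N^0(u)}\int(\bar J_N)'(u-y)\,Z^0(y)\,\big[{\bf w}(y)-{\bf w}_{(N)}(u)\big]\dd y .$$
Replacing $Z^0(y)$ by $Z^0(u)$ costs $o(1)$, so ${\bf w}_{(N)}'\to{\bf w}'$ locally uniformly. Finally, after testing against $G\in\DD(\NR)$, the integrand of the martingale part is
$$\sqrt2\gamma\int G(u)\bar J_N(u-y)\,D\tilde F({\bf Z}_N(u))\cdot{\bf Z}(y)\dd u .$$
By Euler's identity, this converges locally uniformly to $\sqrt2\gamma\,G(y)V(y)$. Thus (\ref{V}) follows by taking limits in probability.

\smallskip
{\it Step 3: a maximum principle.} Let $\psi(t,\theta)$ be a polynomial with rational coefficients, choose a sign, and put $d=\pm w^f-\psi(t,\Phi)$. Let $\chi$ be smooth, convex and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi>0$ on $(0,\infty)$. For $V=Z^0\chi(d)$, the source term in (\ref{V}) is
$$-Z^0\Big[\chi'(d)\,({\cal L}\psi)(t,\Phi)+\chi''(d)\,(\partial_ud)^2\Big].$$
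Fix rationals $t_1>0$ and $u_1<u_2<u_3<u_4$. Choose $G\ge0$ in $\DD((u_1,u_4))$ with $G=1$ on $[u_2,u_3]$. Let $\tau$ be the first time $t\ge t_1$ at which
\begin{itemize}
\item $d\ge0$ somewhere on $[u_1,u_2]\cup[u_3,u_4]$, or
\item $({\cal L}\psi)(t,\Phi)\le0$ somewhere on $[u_1,u_4]$.
\end{itemize}
This is a stopping time. Before $\tau$, one has $G''V=0$, and the source term is non-positive on the support of $G$. Consider the event that $d(t_1,\cdot)<0$ on $[u_1,u_4]$, which is known at time $t_1$. On it, $\int G\,V_{t\wedge\tau}\dd u$, $t\ge t_1$, is a non-negative local supermartingale started at zero, so it vanishes. Hence, on that event,
\begin{equation}\label{max}
d\le0\quad\mbox{on }[t_1,\tau]\times[u_2,u_3].
\end{equation}
Almost surely, this implication holds for all of the countably many choices made above.

\smallskip
{\it Step 4: the classical equation.} Suppose that $\psi\in C^{1,2}$ and that $\pm g^f-\psi$ has a strict local maximum, equal to $0$, at a point $(t_0,\Phi(t_0,u_0))$ where ${\cal L}\psi>0$. Choose a small rational box $[t_1,t_2]\times[u_1,u_4]$ with $(t_0,u_0)$ in its interior, and rationals $u_1<u_2<u_0<u_3<u_4$. Lower $\psi$ slightly and approximate it in $C^{1,2}$ by a rational polynomial. Then $d<0$ on the bottom of the box and on its two lateral strips, $({\cal L}\psi)(t,\Phi)>0$ on the box, and $d(t_0,u_0)>0$. This contradicts (\ref{max}). Thus $g^f$ is a viscosity solution of ${\cal L}g=0$.

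On a closed rectangle in ${\cal O}$ with top time $t_2$, let $\tilde g$ be the classical solution of ${\cal L}\tilde g=0$ which equals $g^f$ on the parabolic boundary. It exists because $a$ is positive and H\"older continuous \cite{K1996}. If $\pm(g^f-\tilde g)-\varepsilon/(t_2-t)$ were positive somewhere, it would have an interior maximum. This maximum can be made strict by a quartic term, which gives the situation just excluded. So $g^f=\tilde g$.

\smallskip
{\it Step 5: all initial conditions.} The rest is deterministic. Let ${\mathscr Z}$ be the linear space of functions $Z^0g(t,\Phi)$, where $g$ is a classical solution of ${\cal L}g=0$ on ${\cal O}$. By the interior Schauder estimates \cite{K1996}, every such $g$ is in $\CC^{5/2-}$, and ${\mathscr Z}$ is closed under locally uniform convergence.

By Step 4, ${\mathscr Z}$ contains $Z^f-Z^0$ for $f=1+\bar J_n(\cdot-y)$. As $n\to\infty$, these functions converge locally uniformly to $e^{\gamma b(y)}Z(\cdot|0,y)$. So ${\mathscr Z}$ contains $Z(\cdot|0,y)$ for rational $y$, and by continuity for all $y$. By Riemann sums, it contains $Z^{0,\mu}$ for compactly supported $\mu$. For $\mu\in{\mathscr M}$, the restrictions of $\mu$ to $[-n,n]$ give solutions increasing to the continuous function $Z^{0,\mu}$. By Dini's theorem the convergence is locally uniform, so $Z^{0,\mu}\in{\mathscr Z}$.

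Write $Z^{0,\mu}=Z^0g(t,\Phi)$. Then $g>0$, and $\Gamma(t,\theta)=\gamma^{-1}\log g(t,e^{\gamma\theta})$ satisfies $h=h^0+\Gamma(t,\Psi)$. Since $\Phi'=\gamma\Phi\Psi'$, the equation ${\cal L}g=0$ becomes (\ref{Gamma}).\qed

\section{Appendix}
The lemma below converts moment bounds for one kernel into almost sure bounds for all mollifiers at once. In it, $T_N^K$ is either $Q_N^K(X)-N\int K(y,y)\dd y$ or $Q_N^K(Y^0)-Q_N^K(X)$.

\begin{lemma}\label{app}
\begin{itemize}
\item[(i)] Let ${\mathscr V}$ be $\DD(\NR^2)$, its subspace of symmetric functions, or ${\mathscr K}$. Let $S$ be a random lower semicontinuous seminorm on ${\mathscr V}$, with values in $[0,\infty]$. Assume $\ee S(K)\le C_R\|K\|_{C^3}$ for all $R$ and all $K$ supported in $[-R,R]^2$. Then almost surely, for each $R$, one has $S(K)\le C\|K\|_{C^6}$ for all such $K$, with a random $C$. The same holds, with products of norms, for functions of two arguments which are such seminorms in each argument.
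\item[(ii)] Let $0<a<3/2$. Assume that for all $p<\infty$, $\delta>0$ and $K\in{\mathscr K}$,
\begin{equation}\label{hyp}
\|\langle T_N^K,\phi^\lambda\rangle\|_{L^p}\le CN^{a+\delta}\min\big(1,(N\lambda)^{-3/2}\big)\|K\|_{C^3},
\end{equation}
uniformly over the test functions in the seminorms of Section 2, with $C$ depending on the support of $K$. Then there is a random distribution $T$ such that, almost surely,
$$\|T_N^{J\otimes J}-T\|_{-\sigma}=O(N^{a-\sigma+})$$
for all centred mollifiers and all $\sigma\in(a,3/2)$.
\end{itemize}
\end{lemma}
{\it Proof.} (i) There is a continuous projection of $\DD(\NR^2)$ onto ${\mathscr V}$: symmetrise if necessary and, for ${\mathscr K}$, subtract multiples of two fixed kernels. Expand $K$ in a real Fourier series on $[-2R,2R]^2$, multiply by a cut-off equal to one on $[-R,R]^2$, and project. This gives $K=\sum_jc_je_j$ in $\DD(\NR^2)$, indexed by $j\in\mathbb{Z}^2$. The $e_j\in{\mathscr V}$ are fixed and have a common compact support, and
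$$\|e_j\|_{C^3}\le C(1+|j|)^3,\qquad|c_j|\le C(1+|j|)^{-6}\|K\|_{C^6}.$$
Hence $S(K)\le C\|K\|_{C^6}\sum_j(1+|j|)^{-6}S(e_j)$, and the sum has finite expectation. For two arguments, expand both.

(ii) Let $0<\sigma'<\sigma$. The minimum in (\ref{hyp}) is at most $(N\lambda)^{-\sigma'}$. Kolmogorov's criterion for random distributions \cite[Sect.~2]{CW2017}, applied with large $p$, gives
$$\ee\|T_N^K\|_{-\sigma}\le CN^{a-\sigma'+\delta}\|K\|_{C^3}.$$
Apply (i) to $S(K)=\sup_MM^{-a+\sigma'-2\delta}\|T_M^K\|_{-\sigma}$, where $M$ runs through $1,2,4,\dots$. Use countably many exponents and compact sets. Then almost surely $\|T_M^K\|_{-\sigma}=O(M^{a-\sigma+})$, uniformly for $K$ in bounded subsets of ${\mathscr K}$.

For $N=sM$ with $s\in[1,2]$ and for centred $J$,
$$T_N^{J\otimes J}-T_M^{\bar J\otimes\bar J}=T_M^K,\qquad K=J_s\otimes J_s-\bar J\otimes\bar J\in{\mathscr K}.$$
Taking $J=\bar J$ and $s=2$ shows that $T_M^{\bar J\otimes\bar J}$ converges along dyadic $M$, at the stated rate, to some $T$. The same identity then gives the claim for all $N$ and $J$.\qed

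\end{document}
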